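\documentclass[11pt]{llncs}
\usepackage{geometry,amsmath,amsfonts}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newtheorem{fact}{Fact}

\begin{document}

\title{How Robust Are Welfare Guarantees\\ for Gross Substitutes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Roughgarden, Talgam-Cohen and Vondr\'ak showed that value queries suffice for a $(1-O(\eps))$-approximation of the optimal welfare when valuations are submodular and pointwise $\eps$-close to linear. They asked whether this extends to valuations $\eps$-close to gross substitutes. We show that it does not: even with two players, beating $1-\sqrt\eps/16$ requires exponentially many value queries. The exponent $1/2$ is the right one for estimating the optimal welfare, which we do in polynomial time with relative error $O(\sqrt{\eps\log(1/\eps)})$. We also give the first algorithms that find an allocation whose ratio tends to $1$ with $\eps$, for all markets close to gross substitutes. The ratio is $1-O((\eps\log(1/\eps))^{1/5})$ with value queries and submodular valuations, and $1-O(\eps^{1/3})$ with demand queries and no submodularity assumption.
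\end{abstract}

\section{Introduction}

In a combinatorial auction, $m$ items are to be divided among $n$ players so as to maximize the sum of their values. If the valuations are gross substitutes, this can be done exactly in polynomial time~\cite{KC82,NS06}. If they are only submodular, the best ratio achievable with value queries is $1-1/e$~\cite{Von08,MSV08}. Valuations that are estimated from data cannot be expected to be exactly gross substitutes, so one would like to know what happens between these two cases.

Roughgarden, Talgam-Cohen and Vondr\'ak~\cite{RTV17} studied this question for valuations that are \emph{$\eps$-close} to a class, that is, within a factor $1+\eps$ of a member of the class on every bundle. They showed that closeness alone gives essentially nothing in the value oracle model. Their main positive result is a $\frac{1-3\eps}{\alpha}$-approximation for valuations that are $\alpha$-submodular and $\eps$-close to \emph{linear}. For valuations $\eps$-close to general gross substitutes they left two questions. Is a $(1-O(\eps))$-approximation possible with value queries, if the valuations are submodular? Is it possible with demand queries, if they are not? To our knowledge, no algorithm was known in either setting whose ratio tends to $1$ as $\eps\to0$.

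\emph{Our aim is to determine whether welfare guarantees for the whole class of gross substitutes degrade continuously, and at what rate.}

\subsection{Our Results}

We begin by answering the first question in the negative. With value queries, a loss of order $\sqrt\eps$ is unavoidable, even for two players with normalized submodular valuations (Theorem~\ref{thm:lower}). The bound holds both for finding an allocation and for estimating the optimal welfare.

We then extend the positive result of~\cite{RTV17} from linear valuations to all gross substitutes. For $\alpha$-submodular valuations that are $\eps$-close to gross substitutes, we show how to answer approximate demand queries with value queries. This lets us estimate the optimal welfare with relative error $O(\sqrt{\eps\log(1/\eps)}+\alpha-1)$, which for $\alpha=1$ matches the lower bound up to a factor $\sqrt{\log(1/\eps)}$ (Theorem~\ref{thm:estimate}). It also lets us find an allocation that loses an $O((\eps\log(1/\eps))^{1/5}+\sqrt{\alpha-1})$ fraction of the optimum (Theorem~\ref{thm:alloc}). For $\alpha=1$, the best previous ratio we know of is the general bound $1-1/e$.

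Finally, with demand queries and no submodularity assumption, we find an allocation that loses an $O(\eps^{1/3})$ fraction (Theorem~\ref{thm:demand}). The previous ratio was $1-1/e-\eps$~\cite{RTV17}.

We do not determine the optimal exponents for finding an allocation. In particular, the second question of~\cite{RTV17} remains open in its linear form.

\subsection{Related Work and Organization}

\emph{Deviations from substitutes.} Guarantees better than $1-1/e$ are known for submodular maximization under bounded curvature~\cite{SVW17}, and when the objective has a known gross substitutes summand~\cite{SY18}. Our algorithms have no access to the nearby gross substitutes valuation. Dobzinski et al.~\cite{DFFP21} show that a submodular valuation can be far from every gross substitutes valuation. Oki and Sakaue~\cite{OS24} prove that the errors of individual greedy steps add up linearly for M$^\natural$-concave functions. The exchange argument in Lemma~\ref{lem:greedy} is a batched relative of theirs. Batching matters here, because a single marginal value can be wrong by $\eps$ times the value of the entire bundle.

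\emph{Techniques.} Our lower bound follows the hidden-partition method of~\cite{MSV08,Von13}; what is new is the pair of valuations. Greedy with geometrically decreasing thresholds comes from~\cite{BV14}. Overlapping weight windows, and the weak interaction between distant weights, are used for matchings in~\cite{BCD25,Che26}. Our auctions are variants of the Kelso--Crawford auction~\cite{KC82} and of the reverse auction~\cite{BCT93}. That an auction reaches accuracy $\beta$ in $O(1/\beta^2)$ batched rounds is known for matchings~\cite{ALT21} and matroid intersection~\cite{BT24}; see~\cite{ZH23,Ter26} for weighted auctions. These works assume exact oracles and bound the number of rounds for efficiency. For us, few rounds means little accumulated error.

\subsubsection{Organization.}
Section~\ref{sec:prelim} has definitions and known facts, and Section~\ref{sec:lower} has the lower bound. Sections~\ref{sec:value} and~\ref{sec:demand} give the algorithms for value and demand oracles. Section~\ref{sec:open} lists open questions. Two routine proofs are in the appendix.

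\section{Preliminaries}\label{sec:prelim}

\subsubsection{Model and Notation.}
The set of items is $M$. A \emph{valuation} is a monotone function $f:2^M\to\mathbb R_+$; we allow $f(\emptyset)>0$. We write $f(S\mid T)=f(S\cup T)-f(T)$, and use $+$ and $-$ for union and difference of sets. For a vector $p$ we write $p(S)=\sum_{j\in S}p_j$. Player $i$ has valuation $f_i$. An \emph{allocation} is a tuple of disjoint bundles $(S_i)$, and its \emph{welfare} is $\sum_if_i(S_i)$. We fix an optimal allocation $(O_i)$, with welfare $\OPT$.

A \emph{value query} returns $f(S)$. A \emph{demand query} at prices $p$ returns a maximizer of $f(S)-p(S)$. Demand queries can simulate value queries~\cite{BN09}.

\subsubsection{Valuation Classes.}
For $\alpha\ge1$, a valuation $f$ is \emph{$\alpha$-submodular}~\cite{LLN06} if $f(j\mid T)\le\alpha f(j\mid S)$ whenever $S\subseteq T$ and $j\notin T$. This implies
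\begin{equation}\label{eq:alpha}
f(X\mid S)\le\alpha\sum_{j\in X}f(j\mid S),\qquad f(X\mid S)\le\alpha f(X\mid\emptyset).
\end{equation}
A valuation is \emph{gross substitutes} (GS) if, when some prices rise, the items of a demanded bundle whose prices did not rise remain part of a demanded bundle. We say that $f$ is \emph{$\eps$-close to GS} if $v\le f\le(1+\eps)v$ for some GS valuation $v$. We denote by $v_i$ such a valuation for $f_i$; it is used only in the analysis.

GS valuations are submodular, and they are exactly the M$^\natural$-concave valuations~\cite{FY03}. Concave functions of $|S|$ are M$^\natural$-concave. M$^\natural$-concavity is preserved by adding a linear function, deleting items, adding items of zero marginal value, contraction $S\mapsto v(B\cup S)$, and projection $X\mapsto\max_{Y\subseteq G}v(X\cup Y)$~\cite[Chapter~6]{Mur03}. We rely on the following exchange property.

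\begin{fact}[Murota~\cite{Mur18}]\label{fact:exchange}
Let $v$ be GS, let $S,T$ be bundles, and let $X\subseteq S\setminus T$. There is $Y\subseteq T\setminus S$ with $|Y|\le|X|$ such that
$v(S)+v(T)\le v(S-X+Y)+v(T+X-Y)$.
\end{fact}

\subsubsection{Regret.}
Given a GS valuation $v$ and prices $q$, define
\[
\rho(S,q)=\max_T\,[v(T)-q(T)]-[v(S)-q(S)],\qquad \rho^+(S,q)=\min_{T\supseteq S}\rho(T,q).
\]
We call $\rho$ the \emph{regret}. The next lemma is a quantitative form of the substitutes property. It is proved in Appendix~\ref{app:regret}.

\begin{lemma}\label{lem:regret}
(a) If $q'\ge q$ and $q'=q$ on $S$, then $\rho^+(S,q')\le\rho^+(S,q)$.

\noindent(b) If $q'$ differs from $q$ only on a set $A$ disjoint from $S$, then some $Z\subseteq S\cup A$ has $\rho(Z,q')\le\rho(S,q)$.
\end{lemma}

\subsubsection{The Configuration LP.}
This LP maximizes $\sum_{i,S}f_i(S)x_{i,S}$ over $x\ge0$, subject to $\sum_Sx_{i,S}=1$ for each player $i$ and $\sum_i\sum_{S\ni j}x_{i,S}\le1$ for each item $j$. Its dual minimizes $\sum_iu_i+p(M)$ subject to $p\ge0$ and $u_i\ge f_i(S)-p(S)$ for all $i,S$. Both can be solved in polynomial time with demand queries, for any positive item capacities~\cite{NS06,BN09}. For GS valuations the LP has an integral optimum~\cite{KC82,BM97}. So for valuations $\eps$-close to GS, its value satisfies
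\begin{equation}\label{eq:LP}
\LP\le(1+\eps)\OPT.
\end{equation}

In the positive results, $\eps>0$ and $\alpha-1$ are known and are at most a small absolute constant. ``Polynomial'' means polynomial in $n$, $m$, $1/\eps$ and the bit length of the values. All constants hidden in $O(\cdot)$ are absolute.

\section{A Cautionary Tale: The Square-Root Barrier}\label{sec:lower}

Can a perturbation of size $\eps$ conceal much more than $\eps$ welfare? It can, if the valuation has diminishing returns. A bonus of $b$ per unit for a secret set of items can be switched on gradually over a stretch of length about $b$. Diminishing returns absorb the resulting convexity, and the valuation moves by only $b^2$.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1/4$ and let $m$ be even. There is a distribution over two-player markets, with normalized submodular valuations $\eps$-close to GS, with the following properties. Every algorithm making $Q$ value queries returns an allocation of welfare at most $(1-\sqrt\eps/16)\OPT$ with probability at least $1-2(Q+2)e^{-\eps m/32}$. With the same probability it receives the same answers as on a fixed GS market whose optimal welfare is at most $(1-\sqrt\eps/16)\OPT$.
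\end{theorem}

\begin{proof}
Let $A$ be a uniformly random set of $m/2$ items, and let $b=\sqrt\eps/2$. For a bundle $S$ put $x=|S|/m$ and $d=(|S\cap A|-|S\setminus A|)/m$. Let $\psi(x)=2x-x^2/2$, and define the odd function $H$ by
\[
H(0)=0,\qquad H'(d)=\min\{b,\max\{0,|d|-b/2\}\}.
\]
Then $H(d)=0$ for $|d|\le b/2$, $|H(d)-bd|\le b^2$ for all $d$, and $H'$ is $1$-Lipschitz. The following valuations are $0$ on $\emptyset$, and on nonempty bundles they are
\[
f_1=1+\psi(x)+H(d),\qquad f_2=1+\psi(x)-H(d),\qquad f_0=1+\psi(x).
\]

The valuations are monotone because $\psi'\ge1\ge|H'|$ on the relevant ranges. For any two distinct items, the second difference of $\psi(x)$ is $-1/m^2$, and that of $H(d)$ has absolute value at most $1/m^2$. The indicator of $S\neq\emptyset$ is submodular. Hence $f_1$ and $f_2$ are submodular.

Let $v_1$ and $v_2$ be $0$ on $\emptyset$ and $1-b^2+\psi(x)\pm bd$ elsewhere. Each is monotone and is a concave function of $|S|$ plus an additive function, so it is GS. On nonempty bundles, $0\le f_i-v_i\le2b^2=\eps/2\le\eps v_i$. So $f_i$ is $\eps$-close to GS.

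The GS market $(f_0,f_0)$ has optimal welfare $2+2\psi(1/2)=15/4$. In the market $(f_1,f_2)$, the allocation $(A,M\setminus A)$ has welfare
\[
\tfrac{15}4+2H(1/2)\ge\tfrac{15}4+b-2b^2\ge\tfrac{15+\sqrt\eps}4 .
\]
Thus $15/4\le(1-\sqrt\eps/16)\OPT$.

Fix the random bits of the algorithm and run it on $(f_0,f_0)$. Its queries and its two output bundles are $Q+2$ sets that do not depend on $A$. By Hoeffding's inequality for sampling without replacement, each of them has $|d|>b/2$ with probability at most $2e^{-b^2m/8}=2e^{-\eps m/32}$. If none of them does, the algorithm behaves in the same way on $(f_1,f_2)$, and its output has welfare at most $15/4$. \qed
\end{proof}

\section{Positive Results in the Value Oracle Model}\label{sec:value}

The two theorems of this section concern markets whose valuations are $\alpha$-submodular and $\eps$-close to GS. Both algorithms are deterministic, run in polynomial time, and use only value queries.

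\begin{theorem}\label{thm:estimate}
$\OPT$ can be estimated within a factor of $1+O(\sqrt{\eps\log(1/\eps)}+\alpha-1)$.
\end{theorem}

\begin{theorem}\label{thm:alloc}
One can find an allocation of welfare at least
\[
\Big(1-O\big((\eps\log(1/\eps))^{1/5}+\sqrt{\alpha-1}\big)\Big)\OPT.
\]
\end{theorem}

\subsection{Approximate Demand Queries}

Both theorems rest on the following proposition.

\begin{proposition}\label{prop:demand}
There are absolute constants $C,\delta_0>0$ for which the following holds. Let $0<\delta\le\delta_0$ and $\eta=\eps\ln(1/\delta)/\delta$, and suppose that $\eta\le\delta$ and $\alpha\le1+\delta$. Let $f$ be $\alpha$-submodular and $\eps$-close to GS. Given $p\ge0$, one can find in polynomial time, using value queries, a bundle $S$ such that for every bundle $T$,
\begin{equation}\label{eq:demand}
f(T\mid\emptyset)-(1+C\delta)p(T)\le(1+C\delta)\big[f(S\mid\emptyset)-p(S)\big]+C\eta f(\emptyset).
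\end{equation}
\end{proposition}

\subsubsection{Proof Idea.}
We add items greedily while lowering a threshold on their marginal utility by factors of $1+\delta$. Rounding to thresholds costs a $\delta$ fraction, and the perturbation costs $\eps$ per threshold. If the prices have a bounded range, there are about $1/\delta$ thresholds, and balancing gives $\delta\approx\sqrt\eps$. In general there are too many thresholds. We therefore split the items into well-separated price windows and process all windows simultaneously, so that they share one error term per step. Separating the windows requires freezing the items between them. We show that one of two ways of doing so always closes a constant fraction of the gap to the optimum.

\medskip
Call $(f,p)$ \emph{capped} if $p>0$, $f$ is $\alpha$-submodular, and there is a GS valuation $v$ such that for all $S$ and $j$,
\[
|f(S)-v(S)|\le2\eps f(S),\qquad \max\{f(j\mid\emptyset),v(j\mid\emptyset)\}\le4p_j/\delta .
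\]
Appendix~\ref{app:cap} reduces Proposition~\ref{prop:demand} to the capped case, by first taking all items that are very cheap for their value. For the rest of this subsection we assume that $(f,p)$ is capped and that $\delta\le1/8$.

Our first lemma says that items of very different prices hardly interact.

\begin{lemma}\label{lem:local}
Let $g$ be GS with $g(j\mid\emptyset)\le4p_j/\delta$ for all $j$. Color the items so that, for any two items of different colors, the smaller price is at most $\delta^4$ times the larger. If a bundle $X$ has color classes $X_r$, then
\[
0\le\sum_rg(X_r\mid\emptyset)-g(X\mid\emptyset)\le4\delta^3p(X).
\]
\end{lemma}

\begin{proof}
Add the items of $X$ in increasing order of price. For $j\in X$, let $Z$ be the set of earlier items of the same color and $Y$ the set of the other earlier items. The contribution of $j$ to the difference is $g(j\mid Z)-g(j\mid Z+Y)\ge0$. Apply Fact~\ref{fact:exchange} to $Z+j$, $Z+Y$ and $\{j\}$. It gives $Y'\subseteq Y$ with $|Y'|\le1$ such that
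\[
g(Z+j)+g(Z+Y)\le g(Z+Y')+g(Z+Y+j-Y')\le g(Z)+g(Y'\mid\emptyset)+g(Z+Y+j).
\]
So the contribution is at most $g(Y'\mid\emptyset)\le(4/\delta)\delta^4p_j$. \qed
\end{proof}

Let $\theta\in(0,1/2]$ be a parameter to be fixed later, and let $q=(1+\theta)p$. Put
\[
U_p(X)=f(X\mid\emptyset)-p(X),\quad U_q(X)=f(X\mid\emptyset)-q(X),\quad \|X\|=f(X\mid\emptyset)+p(X).
\]
By~\eqref{eq:alpha}, $\|X\cup Y\|\le\|X\|+2\|Y\|$. The constants in the next two lemmas do not depend on $\theta$.

For $k\in\mathbb Z$ let $I_k=\{j:\delta^{4k+4}<p_j\le\delta^{4k}\}$. For $c\in\{0,2\}$ let $N_c$ be the union of the $I_k$ with $k\equiv c\pmod4$. The items outside $N_c$ form \emph{windows} $I_{k+1}\cup I_{k+2}\cup I_{k+3}$ with $k\equiv c\pmod4$. The prices in such a window lie in $(\delta^{12}P,P]$, where $P=\delta^{4k+4}$. For each item $j$ of this window, define the thresholds
\[
\lambda_t(j)=\frac{8P}{\delta(1+\delta)^t},\qquad t=0,1,\dots,K,\qquad K=\lceil30\ln(1/\delta)/\delta\rceil.
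\]
Then $\lambda_0(j)\ge8p_j/\delta$. Since $(1+\delta)^K\ge\delta^{-15}$, we also have $\lambda_K(j)\le\delta p_j$.

\subsubsection{The Windowed Greedy Algorithm.}
The input is a bundle $S$ and $c\in\{0,2\}$. Start with $S_0=S\cap N_c$. In step $t=1,\dots,K$, repeatedly add any new item $j\notin N_c$ whose marginal value given the current bundle is at least $q_j+\lambda_t(j)$. When no such item remains, call the bundle $S_t$. Output $S^c=S_K$.

\begin{lemma}\label{lem:greedy}
For every bundle $Z$ with $Z\cap N_c=S\cap N_c$,
\[
U_q(S^c)\ge U_q(Z)-O\big(\delta\|S^c\|+\delta\|Z\|+\eta f(\emptyset)\big).
\]
\end{lemma}

\begin{proof}
Let $V=S_K\cup Z$. For $S_0\subseteq X\subseteq V$ define
\[
\widehat U(X)=v(S_0)+\sum_{\text{windows }W}v(X\cap W\mid S_0)-f(\emptyset)-q(X).
\]
Apply Lemma~\ref{lem:local} to $v(S_0\cup\cdot)$, with the windows as colors. It gives
\[
|\widehat U(X)-U_q(X)|\le\nu:=2\eps f(V)+4\delta^3p(V).
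\]
For $0\le t\le K$ and $j\notin N_c\cup S_t$ we have $f(j\mid S_t)\le q_j+\lambda_t(j)$. This follows from the cap when $t=0$, and from the stopping rule otherwise. By~\eqref{eq:alpha}, every $E$ disjoint from $N_c\cup S_t$ satisfies
\begin{equation}\label{eq:closed}
f(E\mid S_t)-q(E)\le\delta q(E)+(1+\delta)\lambda_t(E).
\end{equation}
On the other hand, the set $D_t=S_t\setminus S_{t-1}$ satisfies
\begin{equation}\label{eq:added}
f(D_t\mid S_{t-1})-q(D_t)\ge\lambda_t(D_t).
\end{equation}

We construct bundles $Z_0=Z,Z_1,\dots,Z_K$ with $S_t\subseteq Z_t\subseteq V$. Given $Z_{t-1}$, let $X_t=S_t\setminus Z_{t-1}\subseteq D_t$. In each window $W$, apply Fact~\ref{fact:exchange} to the valuation $v(S_0\cup\cdot)$, the bundles $S_t\cap W$ and $Z_{t-1}\cap W$, and the set $X_t\cap W$. Let $Y_t\subseteq Z_{t-1}\setminus S_t$ be the union of the resulting sets. Put $Z_t=Z_{t-1}+X_t-Y_t$ and $E_t=D_t-X_t+Y_t$. Summing over the windows,
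\[
\widehat U(Z_{t-1})-\widehat U(Z_t)\le\widehat U(S_{t-1}+E_t)-\widehat U(S_t).
\]
In each window $E_t$ has at most as many items as $D_t$, so $\lambda_{t-1}(E_t)\le(1+\delta)\lambda_t(D_t)$. Using~\eqref{eq:closed} for $t-1$, and~\eqref{eq:added}, we obtain
\[
\widehat U(Z_{t-1})-\widehat U(Z_t)\le\delta q(D_t\cup Y_t)+3\delta\lambda_t(D_t)+2\nu .
\]
The sets $Y_t$ are disjoint subsets of $Z$, because $Z_t\setminus S_t\subseteq(Z_{t-1}\setminus S_{t-1})\setminus Y_t$. Also, $\sum_t\lambda_t(D_t)\le f(S_K\mid\emptyset)$ by~\eqref{eq:added}. Finally, \eqref{eq:closed} for $t=K$ and $E=Z_K\setminus S_K\subseteq Z$ gives $\widehat U(Z_K)-\widehat U(S_K)\le3\delta q(Z)+2\nu$. Adding up,
\[
U_q(Z)-U_q(S_K)\le O(\delta)(\|S_K\|+\|Z\|)+(2K+4)\nu .
\]
The lemma follows because $K\eps=O(\eta)$, $\eta\le\delta$, $K\delta^3=O(\delta)$ and $f(V)\le f(\emptyset)+\|V\|$. \qed
\end{proof}

\begin{lemma}\label{lem:glue}
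For any bundles $S,T$ there are $Z^0,Z^2\subseteq S\cup T$ such that $Z^c\cap N_c=S\cap N_c$ for $c\in\{0,2\}$, and
\[
U_q(Z^0)+U_q(Z^2)\ge U_q(S)+U_q(T)-O\big(\delta\|S\|+\delta\|T\|+\eta f(\emptyset)\big).
\]
\end{lemma}

\begin{proof}
Let $V=S\cup T$ and $G=V\setminus(N_0\cup N_2)$. For $X\subseteq V\setminus G$ define
\[
\phi(X)=\max_{Y\subseteq G}\,[v(X\cup Y)-q(Y)].
\]
This is a GS valuation, and $\phi(j\mid\emptyset)\le v(j\mid\emptyset)$ by submodularity of $v$. So Lemma~\ref{lem:local} applies to $\phi$ with the two colors $N_0$ and $N_2$. Write $S_{(c)}=S\cap N_c$ and $T_{(c)}=T\cap N_c$. Four applications of that lemma give
\[
\phi(S_{(0)}+T_{(2)})+\phi(T_{(0)}+S_{(2)})\ge\phi(S_{(0)}+S_{(2)})+\phi(T_{(0)}+T_{(2)})-8\delta^3p(V).
\]
Let $Z^0$ and $Z^2$ be the two sets on the left, each together with its maximizing $Y$. Subtract $q(S\setminus G)+q(T\setminus G)$ from both sides. We get
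\[
(v-q)(Z^0)+(v-q)(Z^2)\ge(v-q)(S)+(v-q)(T)-8\delta^3p(V).
\]
Replacing $v$ by $f$ costs at most $8\eps f(V)$, and $\eps\le\eta\le\delta$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:demand}, capped case]
Start with $S=\emptyset$. In each of $\lceil3\ln(1/\delta)\rceil$ iterations, compute $S^0$ and $S^2$, and replace $S$ by the one with the larger $U_q$. Among $\emptyset$ and all the bundles $S^c$ computed, output one with the largest $U_p$.

Let $T$ maximize $f(T\mid\emptyset)-(1+2\theta)p(T)$, and let $\tau\ge0$ be the maximum. By Lemmas~\ref{lem:greedy} and~\ref{lem:glue}, there is an absolute constant $a$ such that in every iteration
\begin{multline}\label{eq:iter}
U_q(S^0)+U_q(S^2)\ge U_q(S)+U_q(T)\\
-a\delta\big(\|S\|+\|S^0\|+\|S^2\|+\|T\|\big)-a\eta f(\emptyset).
\end{multline}
Fix $\theta=20a\delta$, which is at most $1/2$ if $\delta_0$ is small. We claim that the output has $U_p\ge(1-O(\delta))\tau-O(\eta)f(\emptyset)$. The output also has $U_p\ge0$, so the claim implies~\eqref{eq:demand} for a large enough $C$.

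We may assume that every candidate $X$ for the output has $U_p(X)\le\tau$. Then its gap $\Delta(X)=\tau-U_q(X)$ is at least $\theta p(X)$, and so
\[
\|X\|=U_p(X)+2p(X)\le\tau+2\Delta(X)/\theta.
\]
Moreover, $U_q(T)=\tau+\theta p(T)$ and $\|T\|\le\tau+3p(T)$. Substitute these into~\eqref{eq:iter}. The term $\theta p(T)$ absorbs $3a\delta p(T)$, which leaves
\[
\Delta(S^0)+\Delta(S^2)\le\Delta(S)+\tfrac1{10}\big(\Delta(S)+\Delta(S^0)+\Delta(S^2)\big)+\xi,
\]
where $\xi=4a\delta\tau+a\eta f(\emptyset)$. Hence $\min_c\Delta(S^c)\le\frac23\Delta(S)+\xi$. The gap starts at $\tau$, so it ends at most $\delta\tau+3\xi$. Since $U_p\ge U_q$, the claim follows. \qed
\end{proof}

\subsection{Estimating the Optimal Welfare}

\begin{proof}[of Theorem~\ref{thm:estimate}]
Take $\delta=\sqrt{\eps\ln(1/\eps)}+\alpha-1$, so that $\eta\le\delta$. For player $i$, the bundle $S_i$ returned by Proposition~\ref{prop:demand} then satisfies
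\[
f_i(S_i)-p(S_i)\ge\frac{f_i(T)}{1+C\delta}-p(T)\qquad\text{for all }T.
\]
We use it as an approximate separation oracle, as in~\cite{CV02}. Given $z$, run the ellipsoid method on the dual configuration LP with the added constraint $\sum_iu_i+p(M)\le z$. At a point $(u,p)$, test this constraint, the constraints $p\ge0$, and the $n$ constraints $u_i\ge f_i(S_i)-p(S_i)$.

If some point passes all tests, then taking $T=O_i$ and summing gives $z\ge\OPT/(1+C\delta)$. Otherwise the method proves in polynomial time that the system is infeasible, and then $z<\LP\le(1+\eps)\OPT$ by~\eqref{eq:LP}. Bisection between $\max_if_i(M)$ and $n\max_if_i(M)$ determines $\OPT$ within a factor of $1+O(\delta)$. \qed
\end{proof}

\subsection{An Ascending Auction}

\subsubsection{Proof Idea.}
Each approximate demand query adds to a player's regret, so we can afford only a number of rounds that is independent of $n$ and $m$. To achieve this, we raise the price of an item in proportion to its marginal value to the player who takes it. The total price stays below $3\OPT$. Hence there is soon a round in which little value changes hands, and at the start of that round the allocation is nearly optimal.

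\subsubsection{The Auction.}
Put
\[
\beta=(\eps\ln(1/\eps))^{1/5}+\sqrt{\alpha-1},\qquad\delta=\beta^2,\qquad\kappa=C\delta.
\]
Then $\eta\le\beta^3$, and the hypotheses of Proposition~\ref{prop:demand} hold. Start with $p=0$ and empty bundles $S_i$. In each of $R=\lceil1/\beta^2\rceil$ rounds, the players take turns as follows.
\begin{enumerate}
\item Player $i$ applies Proposition~\ref{prop:demand} to $f_i(S_i\cup\cdot)$ on the items $M\setminus S_i$, at prices $p$.
\item He scans the returned items in any order. For item $j$, let $\mu$ be its marginal value given $S_i$ and the items kept so far. He keeps $j$ if $\alpha\mu\ge p_j$, and in that case we set $\mu_j:=\mu$. Let $Y$ be the set of kept items.
\item Each $j\in Y$ moves to $S_i$ from its previous owner, if any, and $p_j$ increases by $\beta\mu_j$.
\end{enumerate}
The output is the best of the allocations present at the start of a round.

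\begin{proof}[of Theorem~\ref{thm:alloc}]
By $\alpha$-submodularity, the marginal value of the items discarded in Step~2, given $S_i\cup Y$, is at most their total price. So $Y$ still satisfies~\eqref{eq:demand} for $f_i(S_i\cup\cdot)$.

\emph{Prices.} Order $S_i$ by the time of most recent acquisition. Each $\mu_j$ is a marginal value given a superset of the earlier items of $S_i$, so $\mu(S_i)\le\alpha f_i(S_i)$. Allocated items have $p_j\le(\alpha+\beta)\mu_j$, and unallocated items have price $0$. Hence $p(M)\le\alpha(\alpha+\beta)\OPT\le3\OPT$ at all times.

Let $G_t$ be the sum over the turns of round $t$ of the value $f_i(Y\mid S_i)$ gained in the turn. Round $t$ raises $p(M)$ by $\beta G_t$, so
\begin{equation}\label{eq:G}
\sum_tG_t\le3\OPT/\beta.
\end{equation}
Let $W_t$ be the welfare at the start of round $t$, and let $S_i^t$ be the bundle of player $i$ just after his turn in that round. A player can only lose items before his turn, so
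\begin{equation}\label{eq:W}
\sum_if_i(S_i^t)\le W_t+G_t.
\end{equation}

\emph{Regret.} Give player $i$ the personal prices $q^i_j=(1+\kappa)(p_j-\beta\mu_j)$ for $j\in S_i$, and $q^i_j=(1+\kappa)p_j$ otherwise. Measure his regret $\rho_i$ with respect to $v_i$. Initially $\rho_i^+(S_i,q^i)=0$. During another player's turn, $S_i$ can only shrink, and $q^i$ can only rise and is unchanged on what remains of $S_i$. By Lemma~\ref{lem:regret}(a), $\rho_i^+(S_i,q^i)$ does not increase.

During the turn of player $i$, the vector $q^i$ does not change. Let $B$ be his bundle before the turn. For every $T$ disjoint from $B$,
\[
v_i(T\mid B)\le f_i(T\mid B)+\eps f_i(B),\qquad v_i(Y\mid B)\ge f_i(Y\mid B)-\eps f_i(B+Y).
\]
Combining these with~\eqref{eq:demand},
\begin{align*}
\rho_i(B+Y,q^i)-\rho_i^+(B,q^i)
&=\max_T\,[v_i(T\mid B)-(1+\kappa)p(T)]-[v_i(Y\mid B)-(1+\kappa)p(Y)]\\
&\le\kappa f_i(Y\mid B)+(C\eta+2\eps)f_i(B+Y).
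\end{align*}
By~\eqref{eq:G} and~\eqref{eq:W}, the sum of the right-hand side over all turns is $O(\kappa/\beta+R\eta)\OPT=O(\beta)\OPT$. Since $\rho^+\le\rho$, for every round $t$ we have
\begin{equation}\label{eq:regretsum}
\sum_i\rho_i(S_i^t,q^{i,t})=O(\beta)\OPT,
\end{equation}
where $q^{i,t}$ is the vector $q^i$ at the time of $i$'s turn in round $t$.

\emph{Welfare.} By~\eqref{eq:G}, some round $t$ has $G_t\le3\beta\OPT$. Let $p$, $\mu$ and $(S_i)$ be the state at the end of this round. Then $q^{i,t}\le(1+\kappa)p$. Also $S_i\subseteq S_i^t$, and $q^i$ has not changed on $S_i$ since $i$'s turn. Therefore
\[
\sum_iq^{i,t}(O_i)\le(1+\kappa)p(M),\qquad \sum_iq^{i,t}(S_i^t)\ge p(M)-\alpha\beta\OPT.
\]
Comparing $S_i^t$ with $O_i$ in~\eqref{eq:regretsum} gives
\[
\sum_iv_i(S_i^t)\ge\sum_iv_i(O_i)-\kappa p(M)-O(\beta)\OPT\ge(1-O(\beta))\OPT.
\]
By~\eqref{eq:W}, $W_t\ge(1-O(\beta))\OPT$. \qed
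\end{proof}

\section{The Demand Oracle Model}\label{sec:demand}

With demand queries, \eqref{eq:LP} already gives a $(1+\eps)$-estimate of $\OPT$, as observed in~\cite{RTV17}. The difficulty is to find an allocation.

\begin{theorem}\label{thm:demand}
For valuations $\eps$-close to GS, not necessarily submodular, a randomized polynomial-time algorithm with demand queries finds an allocation of expected welfare at least $(1-O(\eps^{1/3}))\OPT$.
\end{theorem}

\subsubsection{Proof Idea.}
Marginal values are now unreliable, so they cannot be used to set price increments. We let prices descend instead. Then the obstacle to optimality is the total price of the unsold items, which is a quantity we can observe. The starting point comes from the configuration LP with a small supply, where independent rounding causes few conflicts.

\subsubsection{The Auction.}
Let $\beta=\eps^{1/3}\le1/2$. Solve the configuration LP with every item capacity reduced from $1$ to $\beta$. Let $x$ be an optimal solution and $p$ the optimal dual prices. Independently for each player, draw a bundle $T_i$ with probability $x_{i,T_i}$, and set $S_i=T_i\setminus\bigcup_{k\ne i}T_k$. Then perform $R=\lceil10/\beta^2\rceil$ rounds of the following form.
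\begin{enumerate}
\item Let $H$ be the set of unallocated items, and set $A:=H$.
\item For $i=1,\dots,n$, use a demand query to find $Z\subseteq S_i\cup A$ maximizing
\[
f_i(Z)-(1-\beta)p(Z\cap S_i)-p(Z\cap A),
\]
and set $S_i:=Z$ and $A:=A\setminus Z$. Items that a player drops are not offered until the next round.
\item Multiply $p_j$ by $1-\beta$ for every $j$ that remains in $A$.
\end{enumerate}
The output is the best of the allocations present at the start of a round.

\begin{proof}[of Theorem~\ref{thm:demand}]
Regrets $\rho_i$ are again measured with respect to $v_i$.

\emph{The starting point.} By~\eqref{eq:LP}, the reduced LP has value at most $2\OPT$. Its dual objective is $\sum_iu_i+\beta p(M)$ with $u_i\ge f_i(\emptyset)\ge0$, so $p(M)\le2\OPT/\beta$. By complementary slackness $T_i$ maximizes $f_i-p$, and hence $\rho_i(T_i,p)\le\eps v_i(T_i)$.

Given $T_i$, each of its items is removed with probability at most $\beta$. Fix an order on $T_i$. By submodularity, $v_i(T_i)-v_i(S_i)$ is at most the sum of the marginal values, in this order, of the removed items. Its expectation is therefore at most $\beta v_i(T_i)$. Thus $\mathbb E\sum_i\rho_i(S_i,p)\le2(\beta+\eps)\OPT$.

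\emph{Regret.} We maintain personal prices $q^i$. Initially $q^i=(1-\beta)p$ on $S_i$ and $q^i=p$ elsewhere. At the start of $i$'s turn we set $q^i=p$ on $A$. After the turn we set $q^i=(1-\beta)p$ on the new $S_i$. The price of an item falls only after it has been offered to every player. So between turns,
\begin{equation}\label{eq:personal}
q^i=(1-\beta)p\ \text{ on }S_i,\qquad q^i\le p/(1-\beta)\ \text{ on }M.
\end{equation}

Lowering prices on a bundle does not increase its regret. By Lemma~\ref{lem:regret}(b), after the update at the start of $i$'s turn, some subset of $S_i\cup A$ has regret at most the previous regret of $S_i$. The chosen bundle $Z$ maximizes $f_i-q^i$ over these subsets, so it maximizes $v_i-q^i$ over them up to $\eps v_i(Z)$. The bundles chosen in one round are disjoint. Hence each round increases $\sum_i\rho_i(S_i,q^i)$ by at most $\eps\OPT$. The maximum of this sum over the whole run therefore has expectation at most
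\[
(2\beta+2\eps+R\eps)\OPT=O(\beta)\OPT.
\]

\emph{Progress.} Consider the potential
\[
\Pi=p(M)+\OPT-\sum_i\big[f_i(S_i)-(1-\beta)p(S_i)\big]\ge0.
\]
Keeping $S_i$ is an option in Step~2. So a turn raises the bracket of player $i$ by at least $\beta$ times the price of the items he takes from $A$. Step~3 lowers $p(M)$ by $\beta$ times the price of the other items of $H$. Thus each round lowers $\Pi$ by at least $\beta p(H)$.

The empty bundle is also an option, so all brackets are nonnegative after the first round. From then on, at the start of each round,
\[
p(M\setminus H)\le2\OPT,\qquad \Pi\le p(H)+3\OPT,\qquad \Pi\le3\OPT/\beta.
\]
While $\Pi\ge6\OPT$ we have $p(H)\ge\Pi/2$, and a round multiplies $\Pi$ by at most $1-\beta/2$. So $\Pi\le6\OPT$ after $\lceil(2/\beta)\ln(1/\beta)\rceil$ more rounds. One of the next $\lceil6/\beta^2\rceil$ rounds must then start with $p(H)\le\beta\OPT$. This happens within $R$ rounds.

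\emph{Welfare.} At the start of that round, compare $S_i$ with $O_i$ and use~\eqref{eq:personal}:
\begin{align*}
\sum_iv_i(S_i)&\ge\sum_iv_i(O_i)-\frac{p(M)}{1-\beta}+(1-\beta)p(M\setminus H)-\sum_i\rho_i(S_i,q^i)\\
&\ge(1-O(\beta))\OPT-\sum_i\rho_i(S_i,q^i).
\end{align*}
Since $f_i\ge v_i$, taking expectations completes the proof. \qed
\end{proof}

\section{Conclusions and Open Questions}\label{sec:open}

Welfare guarantees for gross substitutes are robust to pointwise perturbations, provided that one has either approximate submodularity or demand queries. With value queries, however, the linear rate of~\cite{RTV17} does not extend beyond linear valuations to the whole class. For estimating the optimum the correct rate is $\sqrt\eps$, up to a logarithmic factor. We leave the following questions open.
\begin{itemize}
\item[$\bullet$] For submodular valuations $\eps$-close to GS, can value queries find an allocation with loss $O(\sqrt\eps)$? We show only that the optimal exponent lies between $1/5$ and $1/2$.
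\item[$\bullet$] Can the loss $O(\eps^{1/3})$ with demand queries be reduced to $O(\eps)$?
\item[$\bullet$] Can the logarithm in Theorem~\ref{thm:estimate} be removed?
\end{itemize}

\appendix
\section*{APPENDIX}

\section{Regret Under Price Changes}\label{app:regret}

\begin{proof}[of Lemma~\ref{lem:regret}]
Let $T'$ maximize $v-q'$.

(a) Let $T\supseteq S$ attain $\rho^+(S,q)$. Apply Fact~\ref{fact:exchange} to $T$, $T'$ and $X=S\setminus T'$, obtaining $Y\subseteq T'\setminus T$. The bundle $Z=T'+X-Y$ contains $S$. Since $q'(X)=q(X)$ and $q'(Y)\ge q(Y)$,
\begin{align*}
\rho(Z,q')&=v(T')-v(Z)+q'(X)-q'(Y)\\
&\le v(T-X+Y)-v(T)+q(X)-q(Y)\le\rho(T,q).
\end{align*}

(b) Apply Fact~\ref{fact:exchange} to $T'$, $S$ and $X=T'\setminus(S\cup A)$, obtaining $Y\subseteq S\setminus T'$. The bundle $Z=T'-X+Y$ is contained in $S\cup A$. Since $q'=q$ on $X\cup Y$,
\begin{align*}
\rho(Z,q')&=v(T')-v(Z)-q(X)+q(Y)\\
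&\le v(S+X-Y)-v(S)-q(X)+q(Y)\le\rho(S,q).
\end{align*}
This proves both parts. \qed
\end{proof}

\section{Reduction to the Capped Case}\label{app:cap}

Let $f$ and $p$ be as in Proposition~\ref{prop:demand}, and let $v\le f\le(1+\eps)v$ with $v$ GS. Starting from $B=\emptyset$, add to $B$ any new item $j$ with $f(j\mid B)\ge p_j/\delta$, until none is left. Write $h=f(B\mid\emptyset)$; then $p(B)\le\delta h$.

\subsubsection{The Remaining Instance is Capped.}
Consider $f(B\cup\cdot)$ on $M\setminus B$. It is $\alpha$-submodular, and every remaining item has $p_j>\delta f(j\mid B)\ge0$. For the analysis only, extend $B$ to $B'$ by adding items with $v(j\mid B')\ge4p_j/\delta$, until none is left. By~\eqref{eq:alpha} and $\alpha\le2$,
\[
v(B'\mid B)-\eps v(B)\le f(B'\mid B)\le2p(B'\setminus B)/\delta\le v(B'\mid B)/2,
\]
so $v(B'\mid B)\le2\eps v(B)$. The valuation $S\mapsto v(B'\cup S)$ on $M\setminus B$ is GS, and the marginal value of each item $j$ in it is at most $4p_j/\delta$. Both $v(B'\cup S)$ and $f(B\cup S)$ lie between $v(B\cup S)$ and $(1+2\eps)v(B\cup S)$. They therefore differ by at most $2\eps f(B\cup S)$, as required.

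\subsubsection{Transferring the Guarantee.}
The algorithm for the capped case returns $S'$ with $u=f(S'\mid B)-p(S')\ge0$, satisfying~\eqref{eq:demand} for $f(B\cup\cdot)$ with some constant $C'$. We output $S=B\cup S'$. Then $f(S\mid\emptyset)-p(S)\ge(1-\delta)(h+u)$. For every $T$, using monotonicity and $\eta\le\delta$,
\begin{align*}
f(T\mid\emptyset)-(1+C'\delta)p(T)
&\le h+f(T\setminus B\mid B)-(1+C'\delta)p(T\setminus B)\\
&\le h+(1+C'\delta)u+C'\eta\,(f(\emptyset)+h)\\
&\le\frac{1+C'\delta}{1-\delta}\big[f(S\mid\emptyset)-p(S)\big]+C'\eta f(\emptyset).
\end{align*}
This gives~\eqref{eq:demand} with $C=2C'+2$. \qed

\end{document}
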